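# Stochastic homogenization of very thin plates in the bending regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the homogenized bending model for a plate of thickness $h$ with a stationary ergodic microstructure of size $\varepsilon$, in the regime $h\ll\varepsilon^2$ and on every bounded Lipschitz domain. The limit density is explicit. Outside countably many bending directions it is the arithmetic mean of the local stiffness. In the critical regime $h\sim\varepsilon^2$ we identify the limit energy for periodic materials and deformations whose curvature is below a threshold.

**Keywords:** elasticity, dimension reduction, stochastic homogenization, isometric immersions.

## 1 Introduction

Friesecke, James and Müller [FJM1] obtained Kirchhoff's plate theory as a $\Gamma$-limit of three-dimensional elasticity. If the material oscillates on a scale $\varepsilon$, the limit depends on how $\varepsilon$ compares with the thickness $h$.

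For periodic materials, the regimes $h\gtrsim\varepsilon$ were treated in [HNV], and $\varepsilon^2\ll h\ll\varepsilon$ in [V]. The limit density is then a quadratic form. Neukamm and Olbermann [NO] homogenized the two-dimensional Kirchhoff functional and found a density that is discontinuous in the bending direction. Cherdantsev and Cherednichenko [CC] derived that functional from three-dimensional elasticity for $h\ll\varepsilon^2$ on convex domains. They list $h\sim\varepsilon^2$ as open.

For random materials, Hornung, Pawelczyk and Velčić [HPV] proved $\Gamma$-convergence when $h/\varepsilon\to\gamma\in(0,\infty)$. They indicate that their method covers the other regimes with $h\gg\varepsilon^2$. Their upper bound requires a regularity condition on the boundary, such as piecewise $C^1$.

We consider the remaining range $h/\varepsilon^2\to\lambda\in[0,\infty)$.

- For $\lambda=0$ we prove $\Gamma$-convergence for every stationary ergodic material and every bounded Lipschitz domain (Theorems 3.3 and 3.4). This also extends the $\Gamma$-limit of [NO] to random materials and to all such domains (Corollary 3.5).
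- For $0<\lambda<\infty$ and periodic materials we prove an upper bound by a nonconvex cell formula, and show that it is sharp when the curvature is at most $c_*\lambda$ (Theorem 3.6). In general this density is not homogeneous of degree two. We know of no earlier identification of the limit in this regime.

The second result is partial. We do not determine the limit at $h\sim\varepsilon^2$ for larger curvatures or for general random materials.

On the scale $\varepsilon$ the curvature satisfies a nonlinear constraint. A weak two-scale limit averages over local patterns, and averaging need not preserve such a constraint. We therefore keep the whole law of the blow-ups, in the spirit of [AM] and [SS]. For $\lambda=0$ almost every blow-up is a cylinder, but its axis may differ from the macroscopic one. A quasiconvex function of Šverák [Š] shows that the cylinders with the correct axis already carry all of the macroscopic curvature.

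For the upper bound we modify the limit isometry between pairs of nearby parallel rulings and leave it unchanged elsewhere. This needs neither smooth approximation nor any assumption on the topology of the domain. In the critical regime we convexify the cell problem by a determinant term. A related use of null Lagrangians for small strains appears in [NS]. The results quoted from the literature are stated in the Appendix as (A1)–(A6).

### Notation

$S\subset\mathbf R^2$ is a bounded Lipschitz domain, $I=[-\frac12,\frac12]$, and $\nabla_h=(\partial_1,\partial_2,h^{-1}\partial_3)$. We write $\mathrm{Sym}$ for the symmetric $2\times2$ matrices, $\iota$ for their inclusion in $\mathbf R^{3\times3}$, and $G''$ for the upper left $2\times 2$ block of $G$. A bar denotes the average over $x_3$. $B_r$ is the disc of radius $r$ about $0$. We fix a standard mollifier $\rho$ supported in $B_1$.

For $u$ in the set $W^{2,2}_{\rm iso}(S)$ of isometric immersions, let $n=\partial_1u\wedge\partial_2u$ and $\mathrm{II}^u=(\nabla u)^T\nabla n$. Then $\nabla^2u=-n\otimes\mathrm{II}^u$ and $\det\mathrm{II}^u=0$. For $X\in\mathrm{Sym}$ we set $\det_+X=\det X$ if $X$ is positive definite, and $\det_+X=0$ otherwise.

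## 2 Stationary fields and singular Hessians

### 2.1 Probability framework

Let $(\Omega,\mathcal F,P)$ be a countably generated probability space with a measurable, measure preserving, ergodic action $(T_z)_{z\in\mathbf R^2}$. By the ergodic theorem, each $F\in L^\infty(\Omega)$ satisfies
$$F(T_{\cdot/\varepsilon}\omega)\overset{*}{\rightharpoonup}\mathbb EF\quad\text{in }L^\infty(\mathbf R^2),\text{ for a.e. }\omega. \tag{1}$$

For a unit vector $e$ put $\tau=e^\perp$. Let $\mathcal I_e$ be the $\sigma$-algebra of sets that are invariant, up to null sets, under all $T_{s\tau}$. Let $\mathcal D$ be the set of directions $e$, up to sign, for which $\mathcal I_e$ is nontrivial. The next fact is classical [PS].

**Lemma 2.1.** *$\mathcal D$ is at most countable.*

*Proof.* The projections $P_e=\mathbb E[\,\cdot\,|\mathcal I_e]$ commute, being limits of averages of commuting unitary operators. By ergodicity, $P_eP_{e'}=\mathbb E$ for $e'\ne\pm e$. So the ranges of the operators $P_e-\mathbb E$ are mutually orthogonal in the separable space $L^2(\Omega)$. ∎

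For a stationary random field $G$ on $\mathbf R^2$ we write $\langle G\rangle$ for the expectation of its average over $B_1$. By stationarity, $\langle G\rangle=\mathbb E\int G\zeta$ for every $\zeta\in C_c(\mathbf R^2)$ with $\int\zeta=1$.

### 2.2 Two properties of singular Hessians

**Lemma 2.2.** *If $v\in W^{2,2}_{\rm loc}(\mathbf R^2)$ and $\det\nabla^2v=0$, then $\nabla^2v(z)=f(z\cdot e')\,e'\otimes e'$ for some unit vector $e'$ and some function $f$.*

*Proof.* Let $Z$ be the closed set of points near which $\nabla v$ is not constant. We may assume $Z\neq\emptyset$. Apply (A2) on $B_r$ and let $r\to\infty$. This gives, through each point of $Z$, a full line on which $\nabla v$ is constant.

Suppose two of these lines are not parallel. Every other line meets one of them, so $\nabla v$ has a single value on $Z$. Since $\nabla v$ is continuous and locally constant off $Z$, it is constant, a contradiction.

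So the lines have a common direction. Any line in this direction either is one of them or misses $Z$. In both cases $\nabla v$ is constant on it. ∎

**Lemma 2.3.** *Let $M$ be a square integrable random element of $\mathrm{Sym}$ with $\det M=0$ almost surely and $\mathbb EM=\kappa\,e\otimes e$. Assume*
$$\mathbb E\,{\det}_+(cM+X)\ge{\det}_+(c\,\mathbb EM+X)\qquad\text{for all }c\in\mathbf R,\ X\in\mathrm{Sym}.\tag{2}$$
*Then $\mathbb E\big[|M|\,\mathbf 1_{\{M\in\mathbf R\,e\otimes e\}}\big]\ge|\kappa|$.*

*Proof.* We may assume $e=e_1$ and $\kappa>0$. Take $c=1$ and $X=t\operatorname{diag}(-N,1)$, where $N>0$ and $0<tN<\kappa$. The right-hand side of (2) is $t(\kappa-tN)$. Since $\det M=0$,
$$\det(M+X)=t(M_{11}-NM_{22}-tN).$$
If $M+X$ is positive definite, then $M_{11}>0$, and so the singular matrix $M$ is positive semidefinite. Hence
$$\kappa-tN\le\mathbb E\big[(M_{11}-NM_{22})_+\mathbf 1_{\{M\ge0\}}\big].$$
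Let $t\to0$ and then $N\to\infty$. By dominated convergence, $\kappa\le\mathbb E[M_{11}\mathbf 1_{\{M\ge0,\ M_{22}=0\}}]$. On this event $M$ is a multiple of $e_1\otimes e_1$. ∎

## 3 Homogenization of the plate model

### 3.1 General framework and main results

Our hypotheses on the material are those of [HPV].

**Assumption 3.1.** $W:\Omega\times\mathbf R^{3\times3}\to[0,\infty]$ is measurable, and continuous in the second variable. There are constants $c_1,c_2,\delta_0>0$ and a monotone function $r$ with $r(0+)=0$ such that:

1. $W(\omega,RF)=W(\omega,F)$ for $R\in SO(3)$.
2. $W(\omega,F)\ge c_1\operatorname{dist}^2(F,SO(3))$ for all $F$, and $W(\omega,F)\le c_2\operatorname{dist}^2(F,SO(3))$ when this distance is at most $\delta_0$.
3. $|W(\omega,\mathrm{Id}+G)-Q(\omega,G)|\le r(|G|)|G|^2$ for a quadratic form $Q(\omega,\cdot)$.

It follows that $c_1|\operatorname{sym}G|^2\le Q(\omega,G)=Q(\omega,\operatorname{sym}G)\le c_2|\operatorname{sym}G|^2$. Throughout, $h\to0$ along a sequence and $\varepsilon=\varepsilon(h)\to0$. The energy is
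$$I^h(u)=\frac1{h^2}\int_{S\times I}W(T_{x/\varepsilon}\omega,\nabla_hu(x,x_3))\,dx\,dx_3 .$$
For $A\in\mathrm{Sym}$ put
$$q(\omega,A)=\frac1{12}\min_{d\in\mathbf R^3}Q(\omega,\iota(A)+d\otimes e_3).$$
Then $\frac{c_1}{12}|A|^2\le q(\omega,A)\le\frac{c_2}{12}|A|^2$. The minimizer is $d=L(\omega)A$, with $L(\omega)$ linear and uniformly bounded.

**Definition 3.2 (The relaxation formula).** For a unit vector $e$ and $\kappa\in\mathbf R$ let
$$a_e=\mathbb E[q(\cdot,e\otimes e)\,|\,\mathcal I_e],\qquad m(e)=\big(\mathbb E[1/a_e]\big)^{-1},\qquad\mathcal Q_0(\kappa\,e\otimes e)=m(e)\kappa^2 .$$
Set $I_0(u)=\int_S\mathcal Q_0(\mathrm{II}^u)$ for $u\in W^{2,2}_{\rm iso}(S)$, and $I_0(u)=\infty$ otherwise.

For $e\notin\mathcal D$ we have $m(e)=\mathbb E\,q(\cdot,e\otimes e)$. For every $e$, the bounded function $b_e=m(e)/a_e$ satisfies
$$\mathbb E\,b_e=1,\qquad\mathbb E[q(\cdot,e\otimes e)\,b_e^2]=m(e).\tag{3}$$

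We now fix the exceptional null set. Let $\mathcal X$ be the space of fields $\mathsf q(z,\cdot)$, $z\in\mathbf R^2$, of quadratic forms obeying the bounds of $q$. It is a Polish space in the $L^1_{\rm loc}$ topology. Put $\mathsf q_\omega(z,\cdot)=q(T_z\omega,\cdot)$.

Let $\mathfrak F\subset L^\infty(\Omega)$ be the countable family generated by the coefficients of $q$ and $L$ and by the $b_e$, $e\in\mathcal D$, under sums, differences, products and the mollifications $F^j(\omega)=\int F(T_z\omega)\rho_{1/j}(z)\,dz$. We call $\omega$ *typical* if:

- (1) holds for all $F\in\mathfrak F$;
- (1) holds for $F(\omega)=\Phi(\mathsf q_\omega)$, for all $\Phi$ in a fixed countable convergence determining subset of $C_b(\mathcal X)$;
- for each $e\in\mathcal D$, the function $z\mapsto b_e(T_z\omega)$ agrees a.e. with a function of $z\cdot e$.

Almost every $\omega$ is typical. The notion does not depend on $S$, $u$ or $\varepsilon(h)$.

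Compactness of sequences with bounded energy is given by (A1). The next two theorems are the lower and upper bounds.

**Theorem 3.3.** *Let $\omega$ be typical and $h/\varepsilon^2\to0$. If $u^h\in W^{1,2}(S\times I,\mathbf R^3)$ and $u^h\to u$ in $L^2$, then $\liminf I^h(u^h)\ge I_0(u)$.*

**Theorem 3.4.** *Let $\omega$ be typical and $h/\varepsilon^2\to0$. For every $u\in W^{2,2}_{\rm iso}(S)$ there are $u^h\to u$ in $W^{1,2}(S\times I,\mathbf R^3)$ with $I^h(u^h)\to I_0(u)$.*

**Corollary 3.5.** *For typical $\omega$, the functionals $J_\varepsilon(y)=\int_Sq(T_{x/\varepsilon}\omega,\mathrm{II}^y)\,dx$ on $W^{2,2}_{\rm iso}(S)$ $\Gamma$-converge in $L^2$ to $I_0$.*

For the critical regime let $\Omega=\mathbb T=\mathbf R^2/\mathbf Z^2$, with $T_z\omega=\omega+z$, and take $\omega=0$. For $\lambda>0$ define
$$\mathcal Q_\lambda(A)=\min\int_{\mathbb T}q(z,K)+12\,q(z,E)\,dz,\tag{4}$$
$$K=A-\nabla^2\varphi,\qquad E=B+\tfrac1\lambda\big(\operatorname{sym}\nabla\psi+\varphi A+\tfrac12\nabla\varphi\otimes\nabla\varphi\big).$$
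The minimum is over $\varphi\in W^{2,2}(\mathbb T)$, $\psi\in W^{1,2}(\mathbb T,\mathbf R^2)$ and $B\in\mathrm{Sym}$. Normalize $\varphi$ and $\psi$ to have mean zero. The direct method, with Korn's inequality and the compact embedding $W^{2,2}\subset W^{1,4}$, shows that the minimum is attained and is continuous in $A$. Clearly $0\le\mathcal Q_\lambda(A)\le\frac{c_2}{12}|A|^2$.

**Theorem 3.6.** *Let the material be periodic, $h/\varepsilon^2\to\lambda\in(0,\infty)$, and $u\in W^{2,2}_{\rm iso}(S)$. There is $c_*=c_*(c_1,c_2)>0$ such that:*

1. *If $|\mathrm{II}^u|\le c_*\lambda$ a.e. and $u^h\to u$ in $L^2$, then $\liminf I^h(u^h)\ge\int_S\mathcal Q_\lambda(\mathrm{II}^u)$.*
2. *If $\partial S$ is piecewise $C^1$, there are $u^h\to u$ in $W^{1,2}$ with $\limsup I^h(u^h)\le\int_S\mathcal Q_\lambda(\mathrm{II}^u)$. No bound on $\mathrm{II}^u$ is needed here.*

### 3.2 Identification of blow-up limits and proof of Theorem 3.3

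In this subsection $h/\varepsilon^2\to\lambda\in[0,\infty)$ and $u^h\to u$ in $L^2$. We pass to a subsequence along which $I^h(u^h)$ converges to its lower limit, assumed finite. By (A1), $u\in W^{2,2}_{\rm iso}(S)$ and $\nabla_hu^h\to(\nabla u,n)$ in $L^2$.

Define the strain
$$\mathsf E^h=h^{-1}\Big(\sqrt{(\nabla_hu^h)^T\nabla_hu^h}-\mathrm{Id}\Big)\quad\text{where }\operatorname{dist}(\nabla_hu^h,SO(3))\le\sqrt h,$$
and $\mathsf E^h=0$ elsewhere, including outside $S$. It is bounded in $L^2$. Put
$$E^h=\int_I(\mathsf E^h)''dx_3,\qquad K^h=12\int_Ix_3(\mathsf E^h)''dx_3 .$$
Assumption 3.1 and orthogonal projection onto $\operatorname{span}\{1,x_3\}$ give
$$I^h(u^h)\ge\int_Sq(T_{x/\varepsilon}\omega,K^h)+12\,q(T_{x/\varepsilon}\omega,E^h)\,dx-o(1).\tag{5}$$

Let $F^h(x)$ be the average of $\nabla_hu^h$ over $(x+B_\varepsilon)\times I$, and let $H^h=\nabla^2(\rho_\varepsilon*\bar u^h)$. Both are set to zero if $x+B_\varepsilon\not\subset S$. Then $F^h\to(\nabla u,n)$ in measure. By (A4), $\nabla\bar u^h$ is within $Ch$ in $L^2$ of a field bounded in $W^{1,2}$. So $H^h$ is bounded in $L^2_{\rm loc}(S)$, and $H^h\rightharpoonup\nabla^2u$ there. Finally let
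$$\Theta^h(x)=\sum_{j\ge1}2^{-j}h^{-2}\int_{B_j\times I}\operatorname{dist}^2\big(\nabla_hu^h(x+\varepsilon z,x_3),SO(3)\big)\,dz\,dx_3,$$
where the integrand is zero outside $S$. By Fubini's theorem, $\int_S\Theta^h\le C$.

The next lemma adapts the identification of the strain in [FJM2].

**Lemma 3.7.** *Let $x_h\to x\in S$ with $\Theta^h(x_h)$ bounded. Suppose that $E^h(x_h+\varepsilon\,\cdot)\to E$ and $K^h(x_h+\varepsilon\,\cdot)\to K$ in distributions, and that $F^h(x_h)\to F$ and $H^h(x_h)\to H$. Then $E\in L^2_{\rm loc}$, $K$ is the Hessian of a function in $W^{2,2}_{\rm loc}(\mathbf R^2)$, and*
$$\det K+\lambda\operatorname{div}\operatorname{div}\operatorname{cof}E=0,\qquad H=-Fe_3\otimes(\rho*K)(0).\tag{6}$$

*Proof.* Fix $j\ge1$ and work on $B_j\times I$, passing to subsequences when needed. Put $t=h/\varepsilon\to0$ and $y^h(z,x_3)=\varepsilon^{-1}u^h(x_h+\varepsilon z,x_3)$. Then $\nabla_ty^h=\nabla_hu^h(x_h+\varepsilon\,\cdot)$, and its squared $L^2$ distance from $SO(3)$ is at most $Ch^2=C\varepsilon^2t^2$.

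By (A4) and Poincaré's inequality, there are constant rotations $\mathsf R^h$ and maps $R^h\in W^{1,2}(B_j,SO(3))$ such that
$$(\mathsf R^h)^T\nabla_ty^h=R^h(\mathrm{Id}+hG^h),\qquad R^h=\mathrm{Id}+\varepsilon\Lambda^h .$$
Here $G^h\rightharpoonup G$ in $L^2$ and $\Lambda^h\rightharpoonup\Lambda$ in $W^{1,2}$. Clearly $\mathsf R^h\to F$. Since $R^h$ is orthogonal,
$$\varepsilon^{-1}\operatorname{sym}\Lambda^h=-\tfrac12(\Lambda^h)^T\Lambda^h\to-\tfrac12\Lambda^T\Lambda\quad\text{in }L^2.$$
In particular $\Lambda$ is skew.

Let $w^h$ be $\varepsilon^{-1}((\mathsf R^h)^T\bar y^h-(z,0))$ minus its mean. Its gradient consists of the first two columns of $\Lambda^h+tR^h\bar G^h$. So $w^h\to(w',v)$ in $W^{1,2}$, with $\partial_\alpha v=\Lambda_{3\alpha}$ and $\nabla w'=\Lambda''$. Thus $v\in W^{2,2}$. Also $w'$ has skew gradient, so it is affine and $\Lambda_{12}$ is constant. Moreover
$$\varepsilon^{-1}\operatorname{sym}(\nabla w^h)''\rightharpoonup-\tfrac12\big(\Lambda_{12}^2\,\mathrm{Id}+\nabla v\otimes\nabla v\big)+\lambda\operatorname{sym}\bar G''.$$
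The operator $\operatorname{div}\operatorname{div}\operatorname{cof}$ annihilates symmetrized gradients and maps $\frac12\nabla v\otimes\nabla v$ to $-\det\nabla^2v$. Hence
$$\det\nabla^2v+\lambda\operatorname{div}\operatorname{div}\operatorname{cof}\operatorname{sym}\bar G''=0.$$

Equality of the mixed derivatives of $y^h$ gives $\partial_3(R^hG^he_\alpha)=\partial_\alpha(\Lambda^he_3+tR^hG^he_3)$. In the limit, $\partial_3G''=-\nabla^2v$.

The rescaled strain $\mathsf E^h$ differs from $\operatorname{sym}G^h$ by $O(h|G^h|^2)$ outside a set of measure $O(h)$. The difference therefore tends to zero in $L^1$. So $E=\operatorname{sym}\bar G''$ and $K=-\nabla^2v$ on $B_j$. Finally,
$$H^h(x_h)=\mathsf R^h(\rho*\nabla^2w^h)(0)\to Fe_3\otimes(\rho*\nabla^2v)(0).$$
Since $j$ is arbitrary, the lemma follows. ∎

**Proposition 3.8.** *Let $\omega$ be typical. For a.e. $x\in S$ there is a jointly stationary triple of random fields $(\mathsf q,E,K)$, with mean denoted by $\langle\cdot\rangle_x$, such that:*

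- *(a) $\mathsf q$ has the law of $\mathsf q_\omega$ under $P$.*
- *(b) Almost surely $K$ is a Hessian and $\det K+\lambda\operatorname{div}\operatorname{div}\operatorname{cof}E=0$.*
- *(c) $\langle K\rangle_x=\mathrm{II}^u(x)$, and $M=(\rho*K)(0)$ satisfies (2).*
- *(d) $\lim I^h(u^h)\ge\int_S\langle\mathsf q(K)+12\,\mathsf q(E)\rangle_x\,dx$.*

*In the periodic case this holds for every $\omega$, with $\mathsf q=q(\vartheta+\cdot)$ for a uniformly distributed phase $\vartheta\in\mathbb T$. The translation by $z$ acts on the phase by $\vartheta\mapsto\vartheta+z$.*

*Proof.* Choose $x$ uniformly in $S$ and consider
$$\Xi^h(x)=\big(x,\ \mathsf q_\omega(\tfrac x\varepsilon+\cdot),\ E^h(x+\varepsilon\,\cdot),\ K^h(x+\varepsilon\,\cdot),\ F^h(x),\ H^h(x)\big).$$
We give the third and fourth components the Polish topology of $H^{-1}_{\rm loc}$. In the periodic case we add the equidistributed component $\omega+x/\varepsilon\in\mathbb T$.

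As $\omega$ is typical, the law of the first two components converges to the product of the uniform law and the law of $\mathsf q_\omega$. The other components are tight, by the bounds on $\Theta^h$, $F^h$ and $H^h$. So along a subsequence the law of $\Xi^h$ converges to that of some $(x,\mathsf q,E,K,F,H)$, with $F=(\nabla u,n)(x)$.

Translating the three fields by $z$ amounts to replacing $x$ by $x+\varepsilon z$. The limit law of $(x,\mathsf q,E,K)$ is therefore invariant under translation of the fields. Disintegrating it with respect to $x$ gives stationary laws that satisfy (a).

By Skorokhod's theorem there are uniformly distributed random points $x_h$ such that $\Xi^h(x_h)$ converges almost surely. By Fatou's lemma, $\liminf\Theta^h(x_h)<\infty$ almost surely. Lemma 3.7, applied along a subsequence depending on the sample, gives (b) and $H=-n(x)\otimes M$.

Hence the Young measure of $H^h$ at $x$ is the conditional law of $-n(x)\otimes M$. Its barycentre is $\nabla^2u(x)$, so $\langle K\rangle_x=\mathrm{II}^u(x)$. Applying (A3) to a component $i$ with $n_i(x)\ne0$ gives (2).

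The functional $(\mathsf q,K)\mapsto\int_{B_1}\mathsf q(z,K)\,dz$, set to $+\infty$ if $K\notin L^2(B_1)$, is lower semicontinuous on $\mathcal X\times H^{-1}_{\rm loc}$. Indeed, uniformly bounded coefficients that converge in $L^1$ converge strongly as multipliers on $L^2$. So (d) follows from (5) and Fubini's theorem. ∎

**Proof of Theorem 3.3.** Fix $x$ as in Proposition 3.8, with $\mathrm{II}^u(x)=\kappa\,e\otimes e\ne0$. By (d) it suffices to show $\langle\mathsf q(K)\rangle_x\ge m(e)\kappa^2$.

Since $\lambda=0$, Lemma 2.2 gives $K=f(z\cdot e')\,e'\otimes e'$ almost surely, with random $f$ and $e'$. In particular $\det M=0$. Let $g=|K|$ on the event that $K$ takes its values in $\mathbf R\,e\otimes e$, and let $g=0$ otherwise. The field $g$ is stationary, and it is constant in the direction $\tau=e^\perp$.

If $M$ is a nonzero multiple of $e\otimes e$, then $e'=\pm e$ and $|M|\le(\rho*g)(0)$. Lemma 2.3 therefore gives $\langle g\rangle_x\ge|\kappa|$.

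Put $g_N=\min(g,N)$. By stationarity and the invariance of $g_N$, for every $s\in\mathbf R$,
$$\langle\mathsf q(K)\rangle_x\ge\langle\mathsf q(\cdot,e\otimes e)\,g_N^2\rangle_x=\langle\mathsf q(\cdot+s\tau,e\otimes e)\,g_N^2\rangle_x .$$
Average over $s\in(0,R)$ and let $R\to\infty$. By (a) and the mean ergodic theorem, the averaged coefficient converges in mean square to a field $\mathsf a$ with the law of $a_e(T_\cdot\,\omega)$. By the Cauchy–Schwarz inequality,
$$\langle\mathsf q(K)\rangle_x\ge\langle\mathsf a\,g_N^2\rangle_x\ge\frac{\langle g_N\rangle_x^2}{\langle1/\mathsf a\rangle_x}=m(e)\langle g_N\rangle_x^2 .$$
Letting $N\to\infty$ completes the proof. ∎

### 3.3 Proof of upper bound

Fix a typical $\omega$ and $u\in W^{2,2}_{\rm iso}(S)$, and write $\mathrm{II}=\mathrm{II}^u$. We first construct oscillating isometries and then thicken them.

#### 3.3.1 Rulings and sleeves

A *ruling* is an open segment in $S$, with both endpoints on $\partial S$, on which $\nabla u$ is constant. A point is *regular* if it is an $L^2$-Lebesgue point of $\nabla^2u$. By (A2), every regular point with $\mathrm{II}\ne0$ lies on a ruling.

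At a regular point $x$, the direction of any ruling through $x$ lies in $\ker\mathrm{II}(x)$. To see this, note that the maps $z\mapsto r^{-1}(\nabla u(x+rz)-\nabla u(x))$ vanish on a fixed diameter of $B_1$. Their gradients converge in $L^2$ to $\nabla^2u(x)$, so the claim follows by taking traces.

Fix $e\in\mathcal D$ and use coordinates $t=x\cdot e$, $s=x\cdot\tau$. Let $Y_e=\{x:\mathrm{II}(x)\in\mathbf R\,e\otimes e\setminus\{0\}\}$. Choose a countable dense set of heights $s_0$ for which a.e. point $(t,s_0)\in S$ is regular and $t\mapsto\nabla u(t,s_0)$ is locally absolutely continuous, with derivative $(\nabla^2u)e$. On such a line put
$$k(t)=\mathrm{II}(t,s_0)e\cdot e,\qquad w(t)=\mathrm{II}(t,s_0)e\cdot\tau .$$
The derivative of an absolutely continuous function vanishes a.e. on each level set. Therefore
$$k=w=0\quad\text{a.e. on every level set of }t\mapsto\nabla u(t,s_0).\tag{7}$$

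A *window* is a quadruple $(e,c,s_0,d)$ with $s_0$ as above and rational numbers $c<s_0<d$. Given a window, let $\mathcal T$ be the set of $t$ for which
$$(\{t\}\times[c,d])\cap\overline S=\overline{\sigma_t}\subset\{t\}\times(c,d),$$
where $\sigma_t$ is a ruling through $(t,s_0)$.

For a.e. $t\in\mathcal T$ we have $w(t)=0$, and $\mathrm{II}=k(t)\,e\otimes e$ a.e. on $\sigma_t$. Indeed, $\partial_s\nabla u=0$ on these segments. Also, for a.e. $s$, the function $\nabla u(t,s)-\nabla u(t,s_0)$ has zero $t$-derivative a.e. on its zero set. Put $\mathcal T^*=\{t\in\mathcal T:k(t)\ne0\}$.

Apply the area formula to the $t$-coordinate of Lipschitz parametrizations of $\partial S$. It shows that almost every line $\{t=\text{const}\}$ meets $\partial S$ in finitely many points, and that it is transversal there to a tangent of $\partial S$. At each such point the line passes between $S$ and the complement of $\overline S$. Consequently the segments $\sigma_t$, $t\in\mathcal T^*$, of the countably many windows cover $Y=\bigcup_{e\in\mathcal D}Y_e$ up to a null set.

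Let $a<t_0<b$ be points of $\mathcal T$, and let $\mathcal P=(a,b)\times(c,d)$. If $b-a$ is small, the horizontal sides of $\mathcal P$ miss $\overline S$. We then call $U=S\cap\mathcal P$ a *sleeve*. Its boundary relative to $S$ is $\sigma_a\cup\sigma_b$. As $a,b\to t_0$, both $\overline S\cap\overline{\mathcal P}$ and $\overline{\sigma_a}$ converge to $\overline{\sigma_{t_0}}$ in the Hausdorff distance.

**Lemma 3.9.** *Fix a window and $\eta\in(0,1)$. For a.e. $t_0\in\mathcal T^*$ there are arbitrarily thin sleeves $U$ around $\sigma_{t_0}$ with the following property. For all small $\varepsilon$ there is an isometric immersion $y^\varepsilon$ of $\mathcal P$, bounded in $W^{2,\infty}$ uniformly in $\varepsilon$, such that $(y^\varepsilon,\nabla y^\varepsilon)=(u,\nabla u)$ on $\sigma_a\cup\sigma_b$ and*
$$\limsup_{\varepsilon\to0}\int_Uq(T_{x/\varepsilon}\omega,\mathrm{II}^{y^\varepsilon})\le(1+C\eta)\int_{U\cap Y_e}\mathcal Q_0(\mathrm{II}).$$
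*The constant $C$ depends only on $c_1$ and $c_2$.*

*Proof.* Let $t_0\in\mathcal T^*$ be a density point of $\mathcal T$, and a Lebesgue point of $k$ and of $\mathbf 1_{\mathcal T}(t)k(t)^2|\sigma_t|$. Put $\kappa=k(t_0)\ne0$. Take $a<t_0<b$ in $\mathcal T$ with $\ell=b-a\to0$.

*Step 1: the end-point map.* Along the line $s=s_0$, the curve $\gamma=u(\cdot,s_0)$ and the frame $(X,Z,N)=(\partial_tu,\partial_su,n)$ solve
$$\gamma'=X,\qquad X'=-kN,\qquad Z'=-wN,\qquad N'=kX+wZ.\tag{8}$$
Choose coordinates in $\mathbf R^3$ so that $\gamma(a)=0$ and $(X,Z,N)(a)=\mathrm{Id}$.

Now consider (8), with these initial data, for arbitrary coefficients $k(a+\ell p)=\hat k(p)$ and $w(a+\ell p)=\ell\hat w(p)$, $p\in(0,1)$. Set
$$\Phi_\ell(\hat k,\hat w)=\Big(-\frac{X_3}\ell,\ -\frac{\gamma_3}{\ell^2},\ \frac{\ell-\gamma_1}{\ell^3},\ \frac{N_2}{\ell^2},\ -\frac{X_2}{\ell^3},\ -\frac{\gamma_2}{\ell^4}\Big)\Big|_{t=b}.$$
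The entries $X_2,X_3,N_2$ are local coordinates on $SO(3)$ near $\mathrm{Id}$. So for small $\ell$, the value of $\Phi_\ell$ determines $\gamma(b)$ and the frame at $b$.

Let $\alpha(p)=\int_0^p\hat k$ and $\nu(p)=\int_0^p\hat w$. The following estimates are uniform for $(\hat k,\hat w)$ in bounded subsets of $L^1$. The frame is $\mathrm{Id}+O(\ell)$. The equations $N_2'=kX_2+wZ_2$ and $X_2'=-kN_2$ then give $N_2=O(\ell^2)$ and $X_2=O(\ell^3)$. Inserting these bounds into (8), and using $|X|=1$, we get
$$X_3=-\ell\alpha+O(\ell^2),\qquad 1-X_1=\tfrac12\ell^2\alpha^2+O(\ell^3),$$
$$N_2=\ell^2\nu+O(\ell^3),\qquad X_2=-\ell^3\int_0^p\hat k\nu+O(\ell^4).$$
Hence $\Phi_\ell=\Phi_0+O(\ell)$, where
$$\Phi_0(\hat k,\hat w)=\Big(\alpha(1),\ \int_0^1\alpha,\ \tfrac12\int_0^1\alpha^2,\ \nu(1),\ \int_0^1\hat k\nu,\ \int_0^1(1-p)\hat k\nu\Big).$$
The map $\Phi_0$ is sequentially continuous for weak convergence in $L^1$. Its derivative at $(\kappa,0)$ in the direction $(\phi,\psi)$ is
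$$\Big(\int\phi,\ \int(1-p)\phi,\ \tfrac\kappa2\int(1-p^2)\phi,\ \int\psi,\ \kappa\int(1-p)\psi,\ \tfrac\kappa2\int(1-p)^2\psi\Big).$$
This derivative maps $C_c^\infty(0,\eta)^2$ onto $\mathbf R^6$. So there is a linear family $(\phi_\xi,\psi_\xi)\in C_c^\infty(0,\eta)^2$, $\xi\in\mathbf R^6$, such that
$$\Psi(\xi)=\Phi_0(\kappa+\phi_\xi,\psi_\xi)$$
is a diffeomorphism on a closed ball $\mathcal B$ about $0$. We take $\mathcal B$ so small that, for $\xi\in\mathcal B$,
$$|\phi_\xi|\le\frac{|\kappa|}2,\qquad\Big|\frac{\psi_\xi}{\kappa+\phi_\xi}\Big|\le1,\qquad(d-c)\Big|\Big(\frac{\psi_\xi}{\kappa+\phi_\xi}\Big)'\Big|\le\frac12.\tag{9}$$
By degree theory there is $\mu>0$, independent of $\ell$, with the following property. Every continuous map that is uniformly $\mu$-close to $\Psi$ on $\mathcal B$ attains every value within $\mu$ of $\Psi(0)$.

*Step 2: the data of $u$.* We claim that the coefficients of $u$ satisfy $(\hat k,\hat w)\to(\kappa,0)$ in $L^1$ as $\ell\to0$. For $\hat k$ this is the Lebesgue point property.

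Fix $r>0$ such that $[a,b]\times[s_0-r,s_0+r]\subset S$ for all small $\ell$. Consider a regular point $(t,s_0)$ with $a<t<b$ and $\mathrm{II}\ne0$, and a ruling through it. If the ruling meets $\sigma_a\cup\sigma_b$, then $t$ belongs to one of two level sets, and $w=0$ for a.e. such $t$ by (7). Otherwise its slope satisfies $|dt/ds|\le\ell/r$. Its direction lies in $\ker\mathrm{II}$, so $|w|\le\ell|k|/r$.

Since $w=0$ a.e. on $\mathcal T$, we obtain
$$\int_a^b|w|\le\frac\ell r\int_{(a,b)\setminus\mathcal T}|k|=o(\ell^2).$$
This proves the claim. So for small $\ell$, the value $\Phi^u$ of $\Phi_\ell$ at the coefficients of $u$ is within $\mu$ of $\Psi(0)$.

*Step 3: oscillating coefficients.* Write $b_e(T_z\omega)=\beta(z\cdot e)$. Define
$$(\hat k,\hat w)=\begin{cases}(\kappa+\phi_\xi,\ \psi_\xi)&\text{on }(0,\eta),\\ \big(\kappa\,\beta((a+\ell p)/\varepsilon),\ 0\big)&\text{on }(\eta,1).\end{cases}$$
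By (1) and (3), $\beta(\cdot/\varepsilon)\overset*\rightharpoonup1$. Fix $\ell$ small. For all small $\varepsilon$, the map $\xi\mapsto\Phi_\ell(\hat k,\hat w)$ is then $\mu$-close to $\Psi$ on $\mathcal B$. It therefore takes the value $\Phi^u$ at some $\xi_\varepsilon\in\mathcal B$.

Solve (8) with these coefficients, and put $\theta=w/k$. Define the ruled surface
$$y^\varepsilon\big(t-(s-s_0)\theta(t),\,s\big)=\gamma(t)+(s-s_0)(Z-\theta X)(t).$$
The function $\theta$ is smooth and compactly supported in $(a,a+\eta\ell)$. By (9), the map $(t,s)\mapsto(t-(s-s_0)\theta(t),s)$ is a diffeomorphism of $\mathcal P$. From (8) we have $(Z-\theta X)'=-\theta'X$. It follows that $\nabla y^\varepsilon=(X,Z)(t)$, so $y^\varepsilon$ is an isometry, and that
$$\mathrm{II}^{y^\varepsilon}=\frac{k}{1-(s-s_0)\theta'}\,(e+\theta\tau)\otimes(e+\theta\tau).$$
The curve and the frame agree with those of $u$ at both $a$ and $b$. Hence $y^\varepsilon$ matches $u$ to first order on $\sigma_a\cup\sigma_b$.

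*Step 4: the energy.* On the part $t<a+\eta\ell$ of $\mathcal P$ we have $|\mathrm{II}^{y^\varepsilon}|\le6|\kappa|$. On the rest,
$$\mathrm{II}^{y^\varepsilon}=\kappa\,b_e(T_{x/\varepsilon}\omega)\,e\otimes e.$$
By (1) and (3), the upper limit of the energy in $U$ as $\varepsilon\to0$ is at most
$$(m(e)+C\eta)\,\kappa^2\,\ell\,(|\sigma_{t_0}|+o(1)).$$
On the other hand,
$$\int_{U\cap Y_e}\mathcal Q_0(\mathrm{II})\ge m(e)\int_{\mathcal T\cap(a,b)}k^2|\sigma_t|\,dt=m(e)\,\kappa^2\,\ell\,(|\sigma_{t_0}|+o(1)).$$
Here $o(1)$ refers to $\ell\to0$. Taking $\ell$ small proves the lemma. ∎

**Proposition 3.10.** *For every $\eta\in(0,1)$ and all small $\varepsilon$ there are $y^\varepsilon\in W^{2,2}_{\rm iso}(S)$ with $\|y^\varepsilon-u\|_\infty\le\eta$ and $|\nabla^2y^\varepsilon|\le|\nabla^2u|+C_\eta$, such that*
$$\limsup_{\varepsilon\to0}J_\varepsilon(y^\varepsilon)\le(1+C\eta)I_0(u)+C\eta .$$

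*Proof.* Choose finitely many windows whose segments $\sigma_t$, $t\in\mathcal T^*$, cover $Y$ except for a set on which $\int|\mathrm{II}|^2\le\eta$. We treat these windows one after another. Suppose that finitely many sleeves $U'=S\cap\mathcal P'$, with disjoint closures, have already been chosen.

For a.e. $t\in\mathcal T^*$ of the current window, $\overline{\sigma_t}$ misses the closures of the rulings that bound the old sleeves. Indeed, the endpoints of those rulings exclude only finitely many $t$. The values $t$ for which $\sigma_t$ meets one of those rulings lie in finitely many level sets of $\nabla u(\cdot,s_0)$, and these meet $\mathcal T^*$ in a null set by (7).

For the remaining $t$, the connected set $\overline{\sigma_t}$ misses every $\partial\mathcal P'$. So either $\sigma_t$ lies in an old sleeve, or $\overline{\sigma_t}$ has positive distance from every $\overline{\mathcal P'}$. To the parameters of the second kind we apply Vitali's covering theorem, using the intervals $[a,b]$ of Lemma 3.9. This gives finitely many new sleeves, with closures disjoint from each other and from the old ones. They cover the corresponding segments up to a set on which $\int|\mathrm{II}|^2$ is as small as we wish.

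In the end we have finitely many disjoint sleeves that cover $Y$ except for a set on which $\int|\mathrm{II}|^2\le2\eta$. Let $y^\varepsilon$ be given by Lemma 3.9 in each sleeve, and let $y^\varepsilon=u$ elsewhere. The first order matching gives $y^\varepsilon\in W^{2,2}_{\rm iso}(S)$.

The difference $y^\varepsilon-u$ is Lipschitz, with a constant depending only on $S$, and it vanishes on each $\sigma_a$. So it is at most $\eta$ if the sleeves are chosen thin enough. Outside the sleeves the energy converges, by (1), to the integral of $\mathbb E\,q(\cdot,\mathrm{II})$. This integrand equals $\mathcal Q_0(\mathrm{II})$ off $Y$. Summing the estimates proves the claim. ∎

#### 3.3.2 The recovery sequence

The next lemma is the construction of [FJM1], applied to a sequence of midsurfaces. It holds for any choice of $\varepsilon(h)>0$, including a constant one.

**Lemma 3.11.** *Let $y^h\in W^{2,2}_{\rm iso}(S)$ be uniformly bounded, with $|\nabla^2y^h|\le g\in L^2(S)$. Let $n^h$ be the normal and $R^h=(\nabla y^h,n^h)$. Let $D^h\in W^{1,\infty}(S,\mathbf R^3)$ be uniformly bounded, with $h\|\nabla D^h\|_\infty\to0$. Then there are $u^h$ with $\|u^h-y^h\|_{L^2}\to0$ and*
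$$I^h(u^h)\le\frac1{12}\int_SQ\big(T_{x/\varepsilon}\omega,\ \iota(\mathrm{II}^{y^h})+(R^h)^TD^h\otimes e_3\big)\,dx+o(1).$$

*Proof.* Apply (A5) to $y^h$ and $n^h$ at the level $\delta_h/h$. Because $g$ is fixed, we can let $\delta_h\to0$ so slowly that the truncations $\tilde y^h,\tilde n^h$ differ from $y^h,n^h$ only on a set $\mathcal N_h$ of measure $o(h^2)$.

The map $(\nabla\tilde y^h,\tilde n^h)$ is $C\delta_h/h$-Lipschitz and lies in $SO(3)$ a.e. off $\mathcal N_h$. Since $S$ is Lipschitz, every point of $S$ is within $o(h)$ of $S\setminus\mathcal N_h$. So this map is uniformly $o(1)$-close to $SO(3)$. Put
$$u^h=\tilde y^h+hx_3\tilde n^h+\tfrac12h^2x_3^2D^h .$$
Then $\nabla_hu^h$ is also uniformly $o(1)$-close to $SO(3)$, and $\mathcal N_h$ contributes $o(1)$ to $I^h(u^h)$. Off $\mathcal N_h$,
$$(R^h)^T\nabla_hu^h=\mathrm{Id}+hx_3\big(\iota(\mathrm{II}^{y^h})+(R^h)^TD^h\otimes e_3\big)+o(h),$$
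and the right-hand side tends to $\mathrm{Id}$ uniformly. The claim follows from Assumption 3.1. ∎

**Proof of Theorem 3.4.** Take $y^\varepsilon$ from Proposition 3.10, with frame $R^\varepsilon$. The frames are bounded in $W^{1,2}\cap L^\infty$. By the formulas for $\mathrm{II}^{y^\varepsilon}$, the optimal director has the form
$$R^\varepsilon L(T_{x/\varepsilon}\omega)\,\mathrm{II}^{y^\varepsilon}=\sum_iF_i(T_{x/\varepsilon}\omega)\,g_i^\varepsilon(x).$$
The sum is finite, $F_i\in\mathfrak F$, and each family $(g_i^\varepsilon)_\varepsilon$ is precompact in $L^2(S)$.

Replace $F_i$ by its mollification $F_i^j$, and $g_i^\varepsilon$ by a nearest element of a fixed finite subset of $C^1(\overline S)$. The resulting field $D^h$ is bounded, and $h|\nabla D^h|\le Ch/\varepsilon\to0$. Apply (1) to $(F_i-F_i^j)^2$. It shows that the upper limit of the $L^2$ error can be made arbitrarily small by the choice of $j$ and of the finite set.

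Lemma 3.11 and a diagonal argument in these choices and in $\eta$ give $u^h\to u$ in $L^2$ with $\limsup I^h(u^h)\le I_0(u)$. The convergence holds in $W^{1,2}$ by (A1), and the energies converge by Theorem 3.3. ∎

**Proof of Corollary 3.5.** The upper bound follows from Proposition 3.10. For the lower bound, let $y^\varepsilon\to u$ in $L^2$. For each fixed $\varepsilon$, apply Lemma 3.11 to the constant sequence $y^\varepsilon$, with a smooth approximation of the optimal director. This gives $h\le\varepsilon^3$ and $u^h$ with $\|u^h-y^\varepsilon\|_{L^2}\le\varepsilon$ and $I^h(u^h)\le J_\varepsilon(y^\varepsilon)+\varepsilon$. Now apply Theorem 3.3. ∎

### 3.4 The critical regime: proof of Theorem 3.6

Write $q(z,A)=\mathfrak q(z)A:A$ with a symmetric operator $\mathfrak q(z)$.

**Lower bound.** Let $\det A=0$, and let $(K_*,E_*)$ come from a minimizer in (4). For every admissible pair $(K,E)$ in (4), direct computation gives
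$$\det K+\lambda\operatorname{div}\operatorname{div}\operatorname{cof}E=\det A=0.\tag{10}$$

Varying $\psi$ and $B$ shows that the stress $24\,\mathfrak qE_*$ is divergence free and has mean zero. Hence
$$24\,\mathfrak qE_*=-\lambda\operatorname{cof}\nabla^2\chi$$
for some $\chi\in W^{2,2}(\mathbb T)$ with mean zero. Since $\mathcal Q_\lambda(A)\le C|A|^2$, we have
$$\|\chi\|_\infty\le C\|\nabla^2\chi\|_{L^2}\le C|A|/\lambda .$$
Choose $c_*$ so that $|A|\le c_*\lambda$ implies $\|\chi\|_\infty\le c_1/6$. Since $|\det K|\le\frac12|K|^2$, the function
$$\mathcal L(z,K,E)=q(z,K)+\chi\det K+12\,q(z,E)+\lambda\operatorname{cof}\nabla^2\chi:E$$
is then convex in $(K,E)$. At $(K_*,E_*)$ its $E$-derivative vanishes, and its $K$-derivative is
$$\mathcal M=2\,\mathfrak qK_*+\chi\operatorname{cof}K_* .$$

Now vary $\varphi$. The induced variations $\dot K=-\nabla^2\dot\varphi$ and $\dot E$ satisfy the linearization of (10), namely $\operatorname{cof}K_*:\dot K+\lambda\operatorname{div}\operatorname{div}\operatorname{cof}\dot E=0$. Therefore
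$$0=\int_{\mathbb T}2\,\mathfrak qK_*:\dot K-\lambda\operatorname{cof}\nabla^2\chi:\dot E=\int_{\mathbb T}\mathcal M:\dot K .$$
So $\operatorname{div}\operatorname{div}\mathcal M=0$. Consequently $\mathcal M=\mathcal M_0+\operatorname{cof}\operatorname{sym}\nabla p$, with $\mathcal M_0$ constant and $p\in W^{1,2}(\mathbb T,\mathbf R^2)$. In particular $\int\mathcal M:K_*=\mathcal M_0:A$. Also $\int\mathcal L(K_*,E_*)=\mathcal Q_\lambda(A)$, by (10).

Let $(E,K)$ be the stationary fields of Proposition 3.8 at a point $x$ with $\mathrm{II}^u(x)=A$. For a.e. $x$ they have finite second moments, by (d). Evaluate all periodic functions at $\vartheta+z$. Fix $\zeta\in C_c^\infty(\mathbf R^2)$ with $\int\zeta=1$, and put $\zeta_R=R^{-2}\zeta(\cdot/R)$.

Test the constraint in (b) with $\chi\zeta_R$, and test $\operatorname{div}\operatorname{cof}K=0$ with $p\,\zeta_R$. Take expectations. The terms containing derivatives of $\zeta_R$ are $O(1/R)$. Letting $R\to\infty$ and using (c), we find
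$$\langle\chi\det K+\lambda\operatorname{cof}\nabla^2\chi:E\rangle_x=0,\qquad\langle\mathcal M:K\rangle_x=\mathcal M_0:A .$$
By convexity,
$$\langle\mathsf q(K)+12\,\mathsf q(E)\rangle_x=\langle\mathcal L(K,E)\rangle_x\ge\int_{\mathbb T}\mathcal L(K_*,E_*)+\langle\mathcal M:(K-K_*)\rangle_x=\mathcal Q_\lambda(A).$$
Together with (d), this proves part 1.

**Upper bound.** Since $\mathcal Q_\lambda$ is continuous with quadratic growth, we may assume that $u$ belongs to the dense class of (A6).

Fix $\eta>0$. Choose finitely many small disjoint closed squares in $S\cap\{\mathrm{II}^u\ne0\}$ that cover this set up to measure $\eta$. By continuity, if the squares are small enough, each carries a smooth triple $(\varphi_i,\psi_i,B_i)$ that is $\eta$-optimal in (4) for all values of $\mathrm{II}^u$ on that square.

Let $\zeta_i$ be smooth cut-off functions supported in the squares, with $0\le\zeta_i\le1$. Put
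$$(\varphi,\psi,B)(x,z)=\sum_i\zeta_i(x)\,(\varphi_i(z),\psi_i(z),B_i).$$
Define $K(x,z)$ and $E(x,z)$ as in (4), with $A=\mathrm{II}^u(x)$ and derivatives taken in $z$. These fields are bounded independently of the cut-offs. So if $\zeta_i=1$ on enough of each square,
$$\int_S\int_{\mathbb T}q(z,K)+12\,q(z,E)\le\int_S\mathcal Q_\lambda(\mathrm{II}^u)+C\eta .$$

By (A6), $B=\operatorname{sym}((\nabla u)^T\nabla V)$ for a smooth $V$. Set
$$y^h=u+hV+\varepsilon^2\varphi(x,\tfrac x\varepsilon)\,n+\varepsilon^3\,\nabla u\,\psi(x,\tfrac x\varepsilon),$$
and let $\nu^h$ be its unit normal. Using $(\nabla u)^Tn=0$ and $h/\varepsilon^2\to\lambda$, we obtain, uniformly on $S$,
$$(\nabla y^h)^T\nabla y^h=\mathrm{Id}+2hE(x,\tfrac x\varepsilon)+o(h),\qquad(\nabla y^h)^T\nabla\nu^h=K(x,\tfrac x\varepsilon)+O(\varepsilon).$$
Let $\tilde L$ be a smooth periodic approximation of $L$ in $L^2(\mathbb T)$. Put $d=\tilde L(z)(E+x_3K)$ and
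$$u^h=y^h+hx_3\nu^h+h^2(\nabla u,n)\int_0^{x_3}d(x,\tfrac x\varepsilon,s)\,ds .$$
Then $\det\nabla_hu^h>0$ for small $h$, and uniformly
$$(\nabla_hu^h)^T\nabla_hu^h=\mathrm{Id}+2h\big(\iota(E+x_3K)+\operatorname{sym}(d\otimes e_3)\big)+o(h).$$
Hence
$$I^h(u^h)\to\int_{S\times I\times\mathbb T}Q\big(z,\iota(E+x_3K)+d\otimes e_3\big).$$
As $\tilde L\to L$, the right-hand side tends to $\int_S\int_{\mathbb T}q(z,K)+12\,q(z,E)$. A diagonal argument and (A1) complete the proof. ∎

## 4 Examples for the probability space

**Example 4.1 (Periodic materials).** Here $\mathcal D$ is the set of rational directions. For $e\in\mathcal D$, the function $a_e$ is the average of $q(\cdot,e\otimes e)$ along closed lines perpendicular to $e$, and $m(e)$ is the harmonic mean of these averages. So $\mathcal Q_0$ is the density found in [NO].

**Example 4.2 (Mixing materials).** Suppose the action is mixing, as for the Poisson–Voronoi mixtures considered in [HPV]. A set in $\mathcal I_e$ is then independent of itself, so $\mathcal D=\emptyset$. Therefore
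$$I_0(u)=\int_S\mathbb E\,q(\cdot,\mathrm{II}^u).$$
For $h\ll\varepsilon^2$ such a microstructure produces no relaxation at all.

**Example 4.3 (Laminates).** Let $T_z$ depend only on $z_1$, and let $W=\mu(\omega)\operatorname{dist}^2(F,SO(3))$ with $\mu$ nonconstant. Then $q=\frac\mu{12}|A|^2$. We get $12\,m(e_1)=(\mathbb E\mu^{-1})^{-1}$, while $12\,m(e)=\mathbb E\mu$ in every other direction.

**Remark 4.4.** Rescaling the unknowns in (4) gives $\mathcal Q_\lambda(sA)=s^2\mathcal Q_{\lambda/s}(A)$ for $s>0$. As $\lambda\to\infty$, $\mathcal Q_\lambda(A)$ tends to
$$q_{\rm hom}(A)=\min_\varphi\int_{\mathbb T}q(z,A-\nabla^2\varphi).$$
Let $\det A=0$, and suppose the minimizer of this linear problem has $\det(A-\nabla^2\varphi)\not\equiv0$. Then (10) forces $\mathcal Q_\lambda(A)>q_{\rm hom}(A)$ for every finite $\lambda$. So $\mathcal Q_\lambda(sA)/s^2$ is not constant on any interval $(0,s_0)$. This happens for the periodic version of Example 4.3 when $A=e\otimes e$ and $e$ is parallel to neither axis. Thus the limit in Theorem 3.6 need not be quadratic, even within the range where it is identified.

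## Appendix: results quoted from the literature

In this appendix $U\subset\mathbf R^2$ is a bounded Lipschitz domain.

**(A1) Compactness** [FJM1, Theorem 4.1]. Suppose $\int_{S\times I}\operatorname{dist}^2(\nabla_hu^h,SO(3))\le Ch^2$. Then along a subsequence $\nabla_hu^h\to(\nabla u,n)$ in $L^2$, for some $u\in W^{2,2}_{\rm iso}(S)$.

**(A2) Developability** [K, P, MP]. Let $f=\nabla u$ with $u\in W^{2,2}_{\rm iso}(U)$, or let $f=\nabla v$ with $v\in W^{2,2}(U)$ and $\det\nabla^2v=0$. Then $f$ is continuous in $U$. Each point of $U$ either has a neighbourhood on which $f$ is constant, or lies on a segment in $U$ with both endpoints on $\partial U$ on which $f$ is constant.

**(A3) Jensen's inequality for $\det_+$.** The function $\det_+$ is quasiconvex on symmetric matrices [Š]. Combined with [FM, Lemma 2.15 and Theorem 4.1], this gives the following. If $v_k\rightharpoonup v$ in $W^{2,2}_{\rm loc}(U)$ and $\nabla^2v_k$ generates the Young measure $(\nu_x)$, then for a.e. $x$,
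$$\int{\det}_+(cM+X)\,d\nu_x(M)\ge{\det}_+(c\nabla^2v(x)+X)\qquad\text{for all }c\in\mathbf R,\ X\in\mathrm{Sym}.$$

**(A4) Approximation by rotations** [FJM2, Theorem 6 and the remark following it]. Let $0<t\le1$, $y\in W^{1,2}(U\times I,\mathbf R^3)$, and $\mathfrak e=\int_{U\times I}\operatorname{dist}^2(\nabla_ty,SO(3))$. There is $R\in W^{1,2}(U,\mathbf R^{3\times3})$ with
$$\|\nabla_ty-R\|_{L^2}^2+t^2\|\nabla R\|_{L^2}^2\le C(U)\,\mathfrak e .$$
If $\mathfrak e/t^2$ is smaller than a constant depending on $U$, then $R$ can be chosen with values in $SO(3)$.

**(A5) Truncation** [FJM1, Proposition A.2]. Let $f\in W^{j,2}(U)$, $N>0$, and $|f|_j=\sum_{i\le j}|\nabla^if|$. There is $\tilde f$ with
$$\|\tilde f\|_{W^{j,\infty}}\le CN,\qquad|\{\tilde f\ne f\}|\le CN^{-2}\int_{\{|f|_j\ge N/2\}}|f|_j^2 .$$

**(A6) Density** [H, Sch, HNV], in the form used in [HPV]. Let $\partial S$ be piecewise $C^1$. Consider the maps $u\in W^{2,2}_{\rm iso}(S)\cap C^\infty(\overline S)$ with the following property: every $B\in C^\infty(\overline S,\mathrm{Sym})$ that vanishes near $\{\mathrm{II}^u=0\}$ equals $\operatorname{sym}((\nabla u)^T\nabla V)$ for some $V\in C^\infty(\overline S,\mathbf R^3)$. These maps are strongly $W^{2,2}$-dense in $W^{2,2}_{\rm iso}(S)$.
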